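\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Non-self-similar Menger sponges]{Poincar\'e inequalities and Loewner structures on non-self-similar Menger sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which non-self-similar $k$-dimensional Menger sponges in $\R^n$ support a $(1,p)$-Poincar\'e inequality, for all $1\le k<n$ and $1\le p<\infty$. As an application, we characterize the sponges with unbounded subdivision numbers that are quasisymmetric to Loewner spaces.
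\end{abstract}

\maketitle

\section{Introduction}

A compact subset of a Euclidean space can support a Poincar\'e inequality without having interior points. The model examples are Sierpi\'nski carpets in which the squares of step $j$ are divided into $N_j^2$ parts and the central part is removed. Mackay, Tyson and Wildrick \cite{MTW} proved that such a carpet supports a $(1,p)$-Poincar\'e inequality for $p>1$ precisely when $\sum N_j^{-2}<\infty$, and for $p=1$ precisely when $\sum N_j^{-1}<\infty$. Eriksson-Bique and Gong \cite{EG1,EG2} found the corresponding criteria when a central cube is removed in $\R^n$. All of these sets have topological dimension $n-1$, and the holes are isolated obstacles.

We consider the same problem for Menger sponges of every dimension $1\le k\le n-1$. When $k<n-1$, the holes are long intersecting tunnels, and to our knowledge no classification has been available, even for $n=3$ and $k=1$. Our main result, Theorem \ref{t.main}, gives a complete answer. The criterion is $\sum N_j^{-k-1}<\infty$ for $p>1$ and $\sum N_j^{-k}<\infty$ for $p=1$. Thus the thresholds depend on the topological dimension of the sponge and not on that of the ambient space. If the first series diverges, then no doubling measure on the sponge supports a Poincar\'e inequality.

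The proof is independent of \cite{MTW,EG1,EG2}, although the sufficiency for $p>1$ should also be accessible through the general filling criterion of \cite{EG1}. We pull a function back to a solid box by radial maps of the kind used by Federer and Fleming \cite{FF}, and show that the accumulated distortion is integrable to every power. For $p=1$ we use the coordinate segments that miss all tunnels; coordinate directions play a related role in \cite{EG2}. Both arguments control the function outside a small exceptional set. This set is then removed by a median argument in the spirit of Str\"omberg \cite{S}.

We also study whether a sponge is quasisymmetric to a Loewner space in the sense of Heinonen and Koskela \cite{HK}; see \cite{Kl,BK} for the background of this uniformization problem. Chen, Jiao and Qiu \cite{CJQ} recently gave a negative answer for the standard planar carpet, and products of carpets and sponges were treated in \cite{AE}. Theorem \ref{t.loewner} solves the problem for every unbounded sequence $(N_j)$. We do not solve it for bounded sequences. In particular, the quasisymmetric problem for the classical self-similar Menger sponge is left open.

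\section{Preliminaries}

\subsection{Constants and notation}
The letters $C$ and $c$ stand for positive constants that may vary between occurrences. They never depend on the function, the cube or the generation under consideration. We write $a\simeq b$ if $cb\le a\le Cb$. The Lebesgue measure of $E\subset\R^n$ is $|E|$.

\subsection{Poincar\'e inequalities}
Let $(Y,d)$ be a compact metric space without isolated points. A Borel measure $\nu$ is \emph{doubling} if $0<\nu(2B)\le C\nu(B)<\infty$ for all open balls $B$. For a Lipschitz function $u$ we write
\[
\Lip u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}\,.
\]
The measure $\nu$ supports a \emph{$(1,p)$-Poincar\'e inequality} if there are $C,\tau\ge1$ such that
\[
\fint_B|u-u_B|\,d\nu\le Cr\bigg(\fint_{\tau B}(\Lip u)^p\,d\nu\bigg)^{1/p}
\]
for all Lipschitz functions $u$ and all balls $B=B(x,r)$. Here $u_B=\fint_Bu\,d\nu$. For doubling measures this is equivalent to the definition by upper gradients, see \cite{Ke}.

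The space is \emph{$Q$-regular} if it has a measure with $\nu(B(x,r))\simeq r^Q$ for $0<r\le\diam Y$. It is \emph{$Q$-Loewner} if, in addition, $Q>1$ and $\nu$ supports a $(1,Q)$-Poincar\'e inequality. A metric $d$ on $X\subset\R^n$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{d(x,y)}{d(x,z)}\le\eta\bigg(\frac{|x-y|}{|x-z|}\bigg)\qquad\text{for all } x,y,z\in X,\ x\ne z\,.
\]

\subsection{Charts}
A \emph{chart} consists of a measurable set $U\subset Y$ and a Lipschitz map $\varphi\colon Y\to\R^D$ with the following property. For each Lipschitz function $f$ and $\nu$-almost every $x\in U$, there is a unique $df(x)\in\R^D$ with $\Lip(f-df(x)\cdot\varphi)(x)=0$. The first assertion below is due to Cheeger \cite{Ch}, and the second to De Philippis, Marchese and Rindler \cite{DMR}.

\begin{theorem}\label{t.charts}
Suppose that $\nu$ is doubling and supports a $(1,p)$-Poincar\'e inequality for some $1\le p<\infty$. Then $\nu$-almost all of $Y$ is covered by countably many charts. For every chart, the image of $\nu|_U$ under $\varphi$ is absolutely continuous with respect to the Lebesgue measure in $\R^D$.
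\end{theorem}

\section{Definition and basic properties of the sponges}

\subsection{The construction}
Fix integers $1\le k<n$ and odd integers $N_j\ge3$, $j\ge1$. Put $s_0=1$ and $s_j=s_{j-1}/N_j$. A \emph{$j$-interval} is an interval $[ms_j,(m+1)s_j]\subset[0,1]$ with $m\in\Z$, and a \emph{$j$-cube} is a product of $n$ such intervals. Each $(j-1)$-interval has one \emph{middle} $j$-interval. The \emph{label} of a $j$-interval is the set of those $i\in\{1,\dots,j\}$ for which it is contained in a middle $i$-interval.

\begin{definition}
A $j$-cube is \emph{retained} if every $i$ belongs to the labels of at most $k$ of its factors. Let $\K_j$ be the family of retained $j$-cubes and let $X_j$ be their union. The \emph{Menger sponge} is the set $X=\bigcap_jX_j$ with the Euclidean metric.
\end{definition}

The classical sponge has $n=3$, $k=1$ and $N_j=3$. The \emph{children} of $K\in\K_{j-1}$ are the cubes of $\K_j$ contained in $K$. We write $K\sim K'$ if two cubes of $\K_j$ share an $(n-1)$-dimensional face.

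A point $x\in K\in\K_j$ belongs to $X$ if, for each $i>j$, at most $k$ of its coordinates are interior points of middle $i$-intervals. In particular, $X$ contains the $k$-dimensional faces of all retained cubes.

The proportion $\delta_j$ removed from each cube at step $j$ satisfies
\[
N_j^{-k-1}\le\delta_j\le2^nN_j^{-k-1}\,,\qquad 1-\delta_j\ge(1-1/N_j)^n\,.
\]
Write $v_j=|X_j|=\prod_{i\le j}(1-\delta_i)$. Then $|X|>0$ if and only if $\sum N_j^{-k-1}<\infty$.

The \emph{natural measure} $\mu$ is the distribution of the point obtained by choosing a child uniformly at random at each step. By symmetry, a given factor of the chosen child is the first subinterval of its parent with probability at most $1/2$, and the same holds for the last subinterval. Hence the boundaries of cubes are $\mu$-null, and $\mu(K)=s_j^n/v_j$ for $K\in\K_j$. If $|X|>0$, then $\mu$ is the normalized Lebesgue measure on $X$.

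\begin{lemma}\label{l.measure}
If $x\in X$ and $4\sqrt n\,s_j\le r<4\sqrt n\,s_{j-1}$, then $\mu(B(x,r))\simeq r^n/v_j$. Consequently $\mu$ is doubling, and $X$ is $n$-regular if $|X|>0$.
\end{lemma}

\begin{proof}
The ball meets at most $C(r/s_j)^n$ cubes of $\K_j$. Let $x\in K\in\K_{j-1}$. The $l$th factor of $K$ contains at least $cr/s_j$ non-middle $j$-intervals whose distance from $x_l$ is at most $r/(2\sqrt n)$. The products of these intervals are retained and lie in the ball. This proves the estimate. The doubling property follows since $v_{j-1}\le(3/2)^nv_j$.
\end{proof}

\subsection{Windows}
The labels of two adjacent $j$-intervals are nested. Indeed, let $i_0$ be the least index such that their common endpoint belongs to $s_{i_0}\Z$. For $i<i_0$ they lie in the same $i$-interval, and for $i>i_0$ neither lies in a middle $i$-interval. So the labels can differ only in the element $i_0$. We use this to describe the sponge at intermediate scales.

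\begin{definition}
A \emph{window} of generation $j$ and width $t\in\{1,2,\dots\}$ is a box $W=J_1\times\dots\times J_n$ of the following kind. Each $J_l$ is a union of at most $5t$ consecutive $j$-intervals, at least $t$ of which are designated as \emph{core} intervals, and one of the following holds:
\begin{itemize}
\item[(W1)] The core intervals are consecutive and have a common label $L$. The remaining intervals, if any, have a common label containing $L$.
\item[(W2)] The interval $J_l$ lies in a $(j-1)$-interval and contains its middle $j$-interval. All other $j$-intervals of $J_l$ are core intervals.
\end{itemize}
If (W2) is used for some $l$, we also require that $j$ belongs to the label of no core interval of any factor.
\end{definition}

Every $K\in\K_{j-1}$ is a window of generation $j$ and width $N_j-1$.

\begin{lemma}\label{l.window}
Let $x\in X$ and $0<r<1/100$, and let $j$ be the least index with $s_j\le100r$. Then $B(x,r)\cap X$ lies in a window of generation $j$ whose width satisfies $ts_j\le100r$.
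\end{lemma}

\begin{proof}
If $s_j\ge2r$, then $(x_l-r,x_l+r)$ meets at most two $j$-intervals. Their labels are nested, so (W1) holds for every $l$ with $t=1$.

Let $s_j<2r$ and put $t=\lceil r/s_j\rceil$, so that $r\le ts_j<3r$. Take a $j$-interval containing $x_l$ together with $t$ neighbours on each side, as far as they exist. If the interior of their union contains a point $z\in s_{j-1}\Z$, add $t$ more intervals on each side. The resulting interval $J_l$ has length at most $5ts_j<s_{j-1}/3$.

Middle $j$-intervals are at distance at least $s_{j-1}/3$ from $s_{j-1}\Z$. Hence, if $z$ exists, then $J_l$ contains no middle $j$-interval. It has at least $t$ intervals on each side of $z$, and (W1) holds with the side of smaller label as the core. If $z$ does not exist, then $J_l$ consists of at least $t+1$ intervals within one $(j-1)$-interval. We use (W2) if the middle interval is among them, and (W1) otherwise. In no case does $j$ belong to a core label.
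\end{proof}

The following discrete inequality is proved by the method of canonical paths, cf.\ \cite{DS}.

\begin{lemma}\label{l.discrete}
Let $W$ be a window of generation $j$ and width $t$, and let $\K(W)=\{K\in\K_j:K\subset W\}$. If $1\le p<\infty$ and $f\colon\K(W)\to\R$, then
\[
\min_{a\in\R}\sum_{K\in\K(W)}|f(K)-a|^p\le C(n,p)\,t^p\sum_{\substack{K,K'\in\K(W)\\K\sim K'}}|f(K)-f(K')|^p\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\K(W)$ is nonempty. A cube remains retained when a factor is replaced by one with a smaller label. Hence all products of core intervals are retained. There are at least $t^n$ such core cubes.

We join $K\in\K(W)$ to a core cube $P$ by moving one factor at a time, monotonically, to its final position. First we move the factors of $K$ that are not core intervals. Such a factor has the largest label occurring in $J_l$, so all cubes on the way are retained. After this all factors are core intervals, and we move the remaining ones. In case (W1) the label does not change. In case (W2) the moving factor may cross the middle interval. At that moment $j$ belongs to exactly one label, and the cube is retained because $k\ge1$.

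Each path has at most $5nt$ steps. A given step and the order of the coordinates determine all but $n+1$ of the $2n$ factors of $K$ and $P$. Thus each step is used by at most $n!\,(5t)^{n+1}$ pairs $(K,P)$. H\"older's inequality gives
\[
\sum_P\sum_K|f(K)-f(P)|^p\le C(n,p)\,t^{p+n}\sum_{K\sim K'}|f(K)-f(K')|^p\,.
\]
It remains to take $a=f(P)$ for the core cube that minimizes the inner sum.
\end{proof}

\section{Poincar\'e inequalities}

\subsection{The main result}

\begin{theorem}\label{t.main}
Let $X$ be the Menger sponge with parameters $1\le k<n$ and $(N_j)$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\sum_jN_j^{-k-1}<\infty$;
\item[(b)] $\mu$ supports a $(1,p)$-Poincar\'e inequality for every $1<p<\infty$;
\item[(c)] some doubling measure on $X$ supports a $(1,p)$-Poincar\'e inequality for some $1\le p<\infty$.
\end{itemize}
Moreover, $\mu$ supports a $(1,1)$-Poincar\'e inequality if and only if $\sum_jN_j^{-k}<\infty$.
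\end{theorem}

For instance, let $n=3$, $k=1$ and $N_j\simeq j^\alpha$ with $\alpha\ge0$. The set of admissible exponents $p$ is empty for $\alpha\le1/2$, equals $(1,\infty)$ for $1/2<\alpha\le1$, and equals $[1,\infty)$ for $\alpha>1$.

\begin{corollary}
For all $1\le k<n$ there is a compact $n$-regular subset of $\R^n$ of topological dimension $k$ on which the Lebesgue measure supports a $(1,1)$-Poincar\'e inequality.
\end{corollary}

\begin{proof}
Take $N_j=3^j$. The sponge contains a $k$-cube. In each $j$-interval, stretch the middle subinterval over the whole interval and collapse the rest to the endpoints. Applied to all coordinates, this maps $X$ continuously into a $k$-dimensional polyhedron and moves points by at most $\sqrt n\,s_j$. Since $j$ is arbitrary, the dimension of $X$ is $k$.
\end{proof}

We prove the sufficiency of the summability conditions in \S\ref{ss.lines}--\S\ref{ss.medians} and their necessity in \S\ref{ss.necessity}. For the sufficiency, we assume that either $p>1$ and $\sum N_j^{-k-1}<\infty$, or $p=1$ and $\sum N_j^{-k}<\infty$. In both cases $|X|>0$. Constants may depend on $n$, $p$ and $(N_j)$.

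Fix a Lipschitz function $u$ on $X$, extend it to a Lipschitz function on $\R^n$, and put $g=|\nabla u|\mathbf 1_X$. At every density point of $X$ where $u$ is differentiable, $g$ equals $\Lip(u|_X)$. A \emph{block} of generation $j$ is a cube of $\K_j$ or the union of two cubes $K\sim K'$ of $\K_j$. For such a block $R$ we write
\[
G(R)=\bigg(s_j^{-n}\int_Rg^p\,dx\bigg)^{1/p}.
\]
The summability conditions enter through the following lemma.

\begin{lemma}\label{l.block}
There are $j_0$ and $C_0$, independent of $u$, as follows. For each block $R$ of generation $j\ge j_0$ there is $a_R\in\R$ such that
\[
\big|\{x\in R: x\notin X\text{ or }|u(x)-a_R|>C_0s_jG(R)\}\big|\le s_j^n/8\,.
\]
\end{lemma}

\subsection{Coordinate segments}\label{ss.lines}

\begin{proof}[Proof of Lemma \ref{l.block} for $p=1$]
For $l=1,\dots,n$, let $Z_l$ be the set of $x\in R$ such that, for some $i>j$, at least $k$ coordinates other than $x_l$ lie in middle $i$-intervals. Then
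\[
|Z_l|\le\varepsilon_j|R|\,,\qquad\varepsilon_j=2^n\sum_{i>j}N_i^{-k}\,.
\]
Let $\ell_l(x)$ be the intersection of $R$ with the line through $x$ in the $l$th direction. If $x\notin Z_l$, then $\ell_l(x)\subset X$.

Choose $x,y\in R$ independently and uniformly, and put $z_l=(y_1,\dots,y_l,x_{l+1},\dots,x_n)$. Each $z_l$ is uniformly distributed in the box $R$. Outside an event of probability at most $n\varepsilon_j$, all segments $\ell_l(z_l)$ lie in $X$. These segments join $x$ to $y$, so that $x\in X$ and, almost surely,
\[
|u(x)-u(y)|\le\sum_{l=1}^n\int_{\ell_l(z_l)}g\,ds\,.
\]
The expectation of the right-hand side is at most $2ns_jG(R)$. By Markov's inequality, the probability that $x\notin X$ or $|u(x)-u(y)|>C_0s_jG(R)$ is at most $n\varepsilon_j+2n/C_0$. This is less than $1/16$ for large $j_0$ and $C_0$. Since $|R|\le2s_j^n$, Fubini's theorem provides a point $y$ for which $a_R=u(y)$ has the required property.
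\end{proof}

\subsection{Opening the tunnels}
For $p>1$ the coordinate segments in $X$ may fill only a null set, and we use a change of variables instead. Let $\|\cdot\|$ be the maximum norm in $\R^{k+1}$. For $b>0$, define $\theta(y)=y$ if $\|y\|\ge3b$, and
\[
\theta(y)=\kappa(y)\,y\,,\qquad\kappa(y)=\frac b{\|y\|}+\frac23\,,\qquad\text{if }0<\|y\|<3b\,.
\]
This is a locally bi-Lipschitz homeomorphism of $\R^{k+1}\setminus\{0\}$ onto $\{\|y\|>b\}$. Almost everywhere in $\{\|y\|<3b\}$ we have $\kappa\ge1$, $|D\theta|\le C\kappa$ and $\det D\theta=\frac23\kappa^k$. Since $k\ge1$, it follows that
\begin{equation}\label{e.theta}
1+|D\theta|\le C\det D\theta\qquad\text{almost everywhere.}
\end{equation}

Let $i\ge1$ and let $S\subset\{1,\dots,n\}$ have $k+1$ elements. We define $\Theta_{i,S}$ in each $(i-1)$-cube by placing the origin at its centre and applying $\theta$, with $b=s_i/2$, to the coordinates in $S$. The other coordinates are unchanged. Since $3s_i\le s_{i-1}$, the definitions agree on common faces and each $(i-1)$-cube is mapped into itself. The map is defined, injective and locally bi-Lipschitz outside finitely many affine subspaces of codimension $k+1\ge2$.

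Let $E_i$ be the set of points having at least $k+1$ coordinates at distance less than $3s_i/2$ from midpoints of $(i-1)$-intervals. Let $\Theta_i$ be the composition of all the maps $\Theta_{i,S}$ in some order. Up to null sets, the following hold:
\begin{itemize}
\item[(T1)] $E_i$ is a union of $i$-cubes and occupies a proportion at most $CN_i^{-k-1}$ of each $(i-1)$-cube;
\item[(T2)] each $\Theta_{i,S}$ maps $E_i$ into itself and is the identity outside $E_i$;
\item[(T3)] $\Theta_i$ maps $X_{i-1}$ into $X_i$.
\end{itemize}
To verify (T3), observe that after $\Theta_{i,S}$ has been applied, some coordinate in $S$ is outside the middle interval. It remains outside, since none of the maps brings a coordinate closer to the midpoint. As this holds for every $S$, at most $k$ coordinates end up in middle intervals.

\begin{proof}[Proof of Lemma \ref{l.block} for $p>1$]
Let $i>j$, let $\Theta=\Theta_{i,S}$ and let $f\in W^{1,1}(R)\cap L^\infty(R)$. The chain rule, \eqref{e.theta} and (T2) give
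\begin{equation}\label{e.change}
\int_R|\nabla(f\circ\Theta)|\,(w\circ\Theta)\,dx\le\int_R(1+C\mathbf 1_{E_i})\,|\nabla f|\,w\,dx
\end{equation}
for measurable $w\ge0$. Affine subspaces of codimension at least two are removable for $W^{1,1}$, so $f\circ\Theta\in W^{1,1}(R)\cap L^\infty(R)$.

For a constant $A=A(n)$ to be fixed, put $\rho_j=1$ and $\rho_i=(1+A\mathbf 1_{E_i})\rho_{i-1}$. The function $\rho_{i-1}$ is almost everywhere constant on each $(i-1)$-cube. Hence both $\rho_{i-1}$ and $\mathbf 1_{E_i}$ are invariant under every $\Theta_{i,S}$. We apply \eqref{e.change} once for each $S$ and use (T3). If $A$ is large enough, this gives
\[
\int_{R\cap X_{i-1}}|\nabla(f\circ\Theta_i)|\,\rho_{i-1}\,dx\le\int_{R\cap X_i}|\nabla f|\,\rho_i\,dx\,.
\]
Fix $m>j$ and put $U=u\circ\Theta_m\circ\dots\circ\Theta_{j+1}$. Since $R\subset X_j$, iteration yields
\[
\int_R|\nabla U|\,dx\le\int_{R\cap X_m}|\nabla u|\,\rho_m\,dx\,.
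\]
Let $q=p/(p-1)$. By (T1) and the summability assumption,
\[
\int_R\rho_m^q\,dx\le|R|\prod_{i=j+1}^m\big(1+C(1+A)^qN_i^{-k-1}\big)\le Cs_j^n\,.
\]

Write $E=\bigcup_{i>j}E_i$. Then $U=u$ almost everywhere in $R\setminus E$. The Euclidean Poincar\'e inequality on the box $R$ and H\"older's inequality show that
\[
\inf_{a\in\R}\int_{R\setminus E}|u-a|\,dx\le Cs_j\int_R|\nabla U|\,dx\le Cs_j^{1+n/q}\bigg(\int_{R\cap X_m}|\nabla u|^p\,dx\bigg)^{1/p}.
\]
As $m\to\infty$, the right-hand side tends to $Cs_j^{n+1}G(R)$. Finally, $R\setminus E\subset X$, and $|R\cap E|\le s_j^n/16$ if $j_0$ is large. The lemma follows from Chebyshev's inequality, with $a_R$ a minimizer of the left-hand side.
\end{proof}

\subsection{A median argument}\label{ss.medians}
For $K\in\K_j$, let $m(K)$ be a median of $u$ on $K\cap X$ with respect to the Lebesgue measure. Define $u_j$ almost everywhere in $X$ by $u_j=m(K)$ on $K\cap X$. Then $u_j\to u$ in $L^\infty(X)$.

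Let $j\ge j_0$ and let $K\in\K_j$ lie in a block $R$ of generation $j$. By Lemma \ref{l.block}, $|K\cap X|\ge7s_j^n/8$, and the inequality $|u-a_R|>C_0s_jG(R)$ holds on at most one seventh of $K\cap X$. Therefore
\begin{equation}\label{e.median}
|m(K)-a_R|\le C_0s_jG(R)\,.
\end{equation}
In particular, $|m(K)-m(K')|\le2C_0s_jG(K\cup K')$ when $K\sim K'$. Lemma \ref{l.discrete} now gives
\begin{equation}\label{e.window}
\min_{a\in\R}\int_{W\cap X}|u_j-a|^p\,dx\le C(ts_j)^p\int_Wg^p\,dx
\end{equation}
for every window $W$ of generation $j\ge j_0$ and width $t$.

\begin{lemma}\label{l.cube}
If $j\ge j_0$ and $K\in\K_j$, then $\|u-u_j\|_{L^p(K\cap X)}\le Cs_j\|g\|_{L^p(K)}$.
\end{lemma}

\begin{proof}
Applying \eqref{e.window} to the window $K$ of generation $j+1$, we find $a\in\R$ with
\begin{equation}\label{e.children}
\|u_{j+1}-a\|_{L^p(K\cap X)}\le Cs_j\|g\|_{L^p(K)}\,.
\end{equation}
Put $\lambda=C_0s_jG(K)$. If a child $P$ of $K$ satisfies $|m(P)-a_K|>\lambda$, then $|u-a_K|>\lambda$ on at least half of $P\cap X$. Such children therefore cover at most two sevenths of $K\cap X$. On the rest of $K\cap X$ we have $|u_{j+1}-m(K)|\le2\lambda$ by \eqref{e.median}. Comparison with \eqref{e.children} shows that $|a-m(K)|\le Cs_jG(K)$, and hence
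\[
\|u_{j+1}-u_j\|_{L^p(K\cap X)}\le Cs_j\|g\|_{L^p(K)}\,.
\]
For $i\ge j$, we apply this to the cubes of $\K_i$ in $K$ and add the $p$th powers. The result is $\|u_{i+1}-u_i\|_{L^p(K\cap X)}\le Cs_i\|g\|_{L^p(K)}$. Summation over $i$ completes the proof, as $\sum_{i\ge j}s_i\le2s_j$.
\end{proof}

Let $B=B(x,r)$ be a ball in $X$ with $r<s_{j_0}/100$, and let $W$ be its window from Lemma \ref{l.window}. Then $W\cap X\subset\tau B$ with $\tau=501\sqrt n$. By \eqref{e.window} and Lemma \ref{l.cube},
\begin{equation}\label{e.pp}
\min_{a\in\R}\int_B|u-a|^p\,dx\le Cr^p\int_{\tau B}g^p\,dx\,.
\end{equation}

To treat larger balls, note that the finite graph $(\K_{j_0},\sim)$ is connected. This follows by induction on the generation: the children of a cube are joined by the paths of Lemma \ref{l.discrete}, and adjacent cubes have adjacent corner children. Hence \eqref{e.median} and Lemma \ref{l.cube} give $\min_a\|u-a\|_{L^p(X)}\le C\|g\|_{L^p(X)}$. After enlarging $C$ and $\tau$, we obtain \eqref{e.pp} for all balls. Together with Lemma \ref{l.measure} and H\"older's inequality, this is the $(1,p)$-Poincar\'e inequality for $\mu$.

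\subsection{Completing the proof of Theorem \ref{t.main}}\label{ss.necessity}
We have proved that (a) implies (b), and (b) implies (c) by Lemma \ref{l.measure}. Assume that (c) holds for a measure $\nu$, and let $(U,\varphi)$ be a chart with $\nu(U)>0$.

Every $x\in X$ lies in a retained $j$-cube, whose vertices belong to $X$. A linear function $y\mapsto\xi\cdot y$ has oscillation at least $|\xi|s_j$ on these vertices. Its pointwise Lipschitz constant at $x$ is therefore at least $|\xi|/(2\sqrt n)$. Consequently the differentials $dx_1,\dots,dx_n$ are linearly independent $\nu$-almost everywhere in $U$.

On a subset $U'\subset U$ of positive measure, these differentials are completed to a basis by the differentials of $D-n$ fixed components of $\varphi$. Let $\psi\colon X\to\R^D$ consist of $x_1,\dots,x_n$ and these components. A change of basis shows that $(U',\psi)$ is a chart. Since $\psi(X)\subset X\times\R^{D-n}$, Theorem \ref{t.charts} forces $|X|>0$. This is condition (a).

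Finally, suppose that $\mu$ supports a $(1,1)$-Poincar\'e inequality, so that $|X|>0$. We test it on the central slice, in analogy with the planar case \cite{MTW}. The $j$-interval $I$ centred at $1/2$ has label $\{1,\dots,j\}$. In a retained cube with first factor $I$, each $i\le j$ thus belongs to at most $k-1$ of the other labels. Since $n-1\ge k$, these cubes have total volume at most $s_j\prod_{i\le j}(1-N_i^{-k})$.

Let $f_j$ be the continuous function of $x_1$ that is $0$ to the left of $I$, is $1$ to the right of $I$, and is affine on $I$. Then
\[
\int_X\Lip f_j\,d\mu\le|X|^{-1}\prod_{i\le j}(1-N_i^{-k})\,,
\]
whereas the mean oscillation of $f_j$ over $X$ tends to $1/2$. Hence the products are bounded away from zero, and $\sum N_i^{-k}<\infty$. \qed

\section{Loewner structures}

The \emph{Ahlfors regular conformal dimension} of $X$ is the infimum of those $Q$ for which $X$ has a $Q$-regular quasisymmetric metric. For an unbounded sequence this infimum is always attained, but a Loewner metric exists only if the Euclidean metric is already one. The two counting estimates in the proof are discrete forms of the standard modulus arguments, cf.\ \cite{T} and \cite[Chapter 15]{H}.

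\begin{theorem}\label{t.loewner}
Suppose that $\sup_jN_j=\infty$. Then the Ahlfors regular conformal dimension of $X$ equals $n$ and is attained. Moreover, $X$ is quasisymmetric to a $Q$-Loewner space for some $Q>1$ if and only if $\sum_jN_j^{-k-1}<\infty$.
\end{theorem}

\begin{proof}
Let $d$ be a quasisymmetric metric on $X$ with a $Q$-regular measure $\nu$. Since $X$ contains an arc, $Q\ge1$. For $K\in\K_j$, put $D(K)=\diam_d(K\cap X)$, and let $K^*$ be the part of $X$ covered by the cubes of $\K_j$ that meet $K$.

If $x\in K\cap X$, $y\in X$ and $|x-y|\ge s_j$, then quasisymmetry gives
\begin{equation}\label{e.qs}
d(x,y)\ge c_0D(K)\,,\qquad c_0=\frac1{2\eta(\sqrt n)}\,.
\end{equation}
Intersecting cubes of $\K_j$ share a vertex, so \eqref{e.qs} shows that their $d$-diameters are comparable. It also shows that $K^*$ contains a $d$-ball of radius $c_0D(K)$. Hence $\nu(K^*)\simeq D(K)^Q$.

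Fix $P\in\K_{j-1}$. Its children include $(N_j-1)^{n-1}$ full rows of $N_j$ cubes in the first coordinate direction. By \eqref{e.qs} and the triangle inequality, the sum of $D(K)$ over each row is at least $c_0D(P)$. H\"older's inequality and the bounded overlap of the sets $K^*$ give
\[
cN_j^{n-Q}D(P)^Q\le\sum_{K\in\K_j,\ K\subset P}D(K)^Q\le C\nu(P^*)\le CD(P)^Q\,.
\]
Since $(N_j)$ is unbounded, it follows that $Q\ge n$.

Next we construct an $n$-regular metric. Put $\phi(s_j)=s_jv_j^{-1/n}$, interpolate by a multiple of a power on each $[s_j,s_{j-1}]$, and set $\phi(0)=0$ and $\phi(r)=r$ for $r\ge1$. We have
\[
N_j^{-1}\le\phi(s_j)/\phi(s_{j-1})\le(N_j-1)^{-1}\le N_j^{-1/2}\,,
\]
so all the exponents belong to $[1/2,1]$. Thus $\phi$ is increasing and $\phi(r)/r$ is nonincreasing. It follows that $\phi(|x-y|)$ is a metric, and it is quasisymmetric with $\eta(t)=\max\{t,t^{1/2}\}$. By Lemma \ref{l.measure}, $\mu(B(x,r))\simeq\phi(r)^n$ for Euclidean balls with $r\le\sqrt n$. This proves the first assertion.

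If $\sum N_j^{-k-1}<\infty$, then $X$ is itself $n$-Loewner by Lemma \ref{l.measure} and Theorem \ref{t.main}. Conversely, assume that $(X,d,\nu)$ is $Q$-Loewner. For $K\in\K_j$, let $b_K$ be the first coordinate of its centre, and define
\[
\chi_K(x)=\bigg(1-\frac{\dist_d(x,K\cap X)}{c_0D(K)}\bigg)_+\,,\qquad h_j=\frac{\sum_{K\in\K_j}b_K\chi_K}{\sum_{K\in\K_j}\chi_K}\,.
\]
The denominator is at least one. By \eqref{e.qs}, $\chi_K$ vanishes on the cubes of $\K_j$ that do not meet $K$. Therefore $|h_j(x)-x_1|\le Cs_j$ on $X$, and $\Lip h_j\le Cs_j/D(K)$ on $K\cap X$ with respect to $d$. As $Q\ge n$, we obtain
\[
\int_X(\Lip h_j)^Q\,d\nu\le Cs_j^Q\,\#\K_j=Cv_js_j^{Q-n}\le Cv_j\,.
\]
The functions $h_j$ converge uniformly to the nonconstant function $x_1$. The Poincar\'e inequality now implies that $\inf_jv_j>0$, that is, $\sum N_j^{-k-1}<\infty$.
\end{proof}

The unboundedness of $(N_j)$ was used only to prove that $Q\ge n$. For bounded sequences, Theorem \ref{t.main} excludes Poincar\'e inequalities in the Euclidean metric, but the argument above does not exclude Loewner metrics with $Q<n$.

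\begin{question}
Let $n\ge3$. Is there a bounded sequence $(N_j)$ for which $X$ is quasisymmetric to a Loewner space?
\end{question}

\end{document}
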